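\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\sB}{\mathsf{B}}
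\newcommand{\sF}{\mathsf{F}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\title[Derived classification of blocks]{Centres and the derived classification of blocks of category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the blocks of category $\cO$ up to derived equivalence, for all complex reductive Lie algebras and all general linear Lie superalgebras. No compatibility with gradings is assumed. For Lie algebras, the centre is a complete derived invariant, and derived equivalent blocks are always related by a gradable derived equivalence given by a tilting module. For $\gl(m|n)$, we also classify the blocks up to Morita equivalence. This solves two classification problems raised by Brundan and Goodwin and shows that the degree of atypicality is a derived invariant.
\end{abstract}

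\maketitle

\section{Introduction}

By a theorem of Rickard, see \cite[Proposition~9.2]{Ri}, the centre of an algebra depends only on its derived category. For a block of category $\cO$ over a complex reductive Lie algebra, this invariant is known explicitly. Soergel showed in \cite{So1} that the block is determined by its integral Weyl group $W$ and a parabolic subgroup $W_J$, so that it can be denoted by $\cO(W,J)$. His results yield an isomorphism
\begin{equation}\label{EqCentre}
\cZ(\cO(W,J))\;\cong\;H^\bullet(G/P_J,\mC)
\end{equation}
with the cohomology of a partial flag variety. In \cite{CM1}, Coulembier and Mazorchuk classified the blocks of type $A$ up to `gradable' derived equivalence, that is, derived equivalence compatible with the Koszul gradings. In \cite{CM2}, they refined the centre to obtain further invariants of such equivalences, with superalgebras as the guiding example. Here we solve the classification problem behind this work, in all types and for arbitrary derived equivalences, together with its analogue for $\gl(m|n)$.

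For Lie algebras, the answer is Theorem~\ref{ThmLie}: {\em two blocks are derived equivalent if and only if their centres are isomorphic.} The condition can be made explicit. Coulembier's classification of blocks up to Morita equivalence in \cite{Co} involves three families of coincidences between different Weyl groups. Once these are taken into account, a derived equivalence class is the same thing as a Weyl group together with a conjugacy class of parabolic subgroups, up to diagram automorphisms. Moreover, any two blocks in one class are related by a gradable derived equivalence which is given by a tilting module. For gradable derived equivalent blocks of type $A$, the last property was pointed out in the introduction of \cite{CM2}.

The equivalences are obtained by splitting restrictions of Rouquier complexes. They extend the equivalences of \cite{CR} and \cite[Theorem~D]{CM1}, which come from parabolic subgroups of type $A$. For the converse, we show that the algebras in \eqref{EqCentre} attached to irreducible Weyl groups behave like primes for the tensor product, and that they remember their grading. We then tell them apart case by case. Poincar\'e polynomials and hyperplane arrangements leave one infinite series and one sporadic pair of isotropic Grassmannians, which are separated by the nilpotency orders of classes in $H^4$.

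An integral block for $\gl(m|n)$ is labelled by its degree of atypicality $t$ and a finitely supported function $\gamma:\mZ\to\mZ$. There are infinitely many such blocks up to equivalence, see \cite{CS}. The problems of classifying them up to Morita equivalence and up to gradable derived equivalence were raised by Brundan and Goodwin at the end of \cite[Section~4]{BG}, where one also finds partial results and conjectures. They hoped for derived equivalences between blocks with the same $m,n,t$ whenever the functions $|\gamma|$ agree up to a permutation of $\mZ$. They also left open whether $t$ is preserved by gradable derived equivalences.

We prove that, for $t>0$, {\em the derived category determines, and is determined by, $t$ and the function $\gamma$ up to a global sign and a permutation of $\mZ$.} For the abelian category the same holds with isometries of $\mZ$ in place of permutations. So the additional equivalences hoped for in \cite{BG} do not exist in general. These statements are part of Theorem~\ref{ThmSuper}, which also covers non-integral blocks. The main point is that the Euler form on projective modules determines the classes of the Verma modules up to sign, along with enough of the lines through their highest weights in the directions of odd roots. For non-integral blocks, the Euler form has to be combined with the centre.

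Section~\ref{SecNot} contains our conventions. We construct derived equivalences in Section~\ref{SecConj} and prove the classification for Lie algebras in Section~\ref{SecCentre}. Section~\ref{SecSuper} deals with superalgebras and Section~\ref{SecQ} lists some open questions. The computation for isotropic Grassmannians is carried out in Appendix~\ref{App}.

\section{Notation and conventions}\label{SecNot}

All algebras, categories and functors are $\mC$-linear. A {\em derived equivalence} is a triangulated equivalence between bounded derived categories $\cD^b$. It is {\em given by a tilting module} if it sends a projective generator to a module. Following \cite{CM1,CM2}, it is {\em gradable} if it lifts to an equivalence between the derived categories of graded modules which commutes with the grading shift. Blocks always carry their Koszul gradings from \cite{BGS,BLW}. These are unique, see \cite[Corollary~2.5.2]{BGS}, so equivalent blocks have isomorphic graded basic algebras. We write $\cK^b$ for bounded homotopy categories.

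A {\em pair} $(W,J)$ consists of a finite Weyl group, regarded as a Coxeter system $(W,S)$, and a subset $J\subset S$. In particular, we do not distinguish between types $B$ and $C$. We often name a pair by the types of $W$ and $W_J$. Let $V$ be the complexified reflection representation of $W$. We set $R=\mathrm{Sym}(V)$, $R^J=R^{W_J}$ and
$$\tC(W,J)\;=\;R^J/(R^W_+)\;=\;\tC(W,\varnothing)^{W_J}.$$
The block $\cO(W,J)$ is the module category of a finite dimensional algebra of finite global dimension with centre $\tC(W,J)$, see \cite{So1} and \cite[Section~2]{CM1}. Both algebras are tensor products over the irreducible factors of $W$, and factors contained in $W_J$ contribute $\mC$.

The following equivalences are listed in \cite[Theorem~2]{Co}:
\begin{equation}\label{EqExc}
\begin{aligned}
\cO(B_n,B_{n-1})&\simeq\cO(A_{2n-1},A_{2n-2}),&& n\ge 2;\\
\cO(B_n,A_{n-1})&\simeq\cO(D_{n+1},A_n),&& n\ge 3;\\
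\cO(G_2,A_1)&\simeq\cO(A_5,A_4).
\end{aligned}
\end{equation}

\begin{definition}
The {\em reduction} of $(W,J)$ is obtained by deleting the irreducible factors of $W$ contained in $W_J$, and replacing each factor which appears on the left of \eqref{EqExc} by the pair on the right. A pair is {\em reduced} if it equals its reduction. Two pairs $(W,J)$ and $(W',J')$ are {\em associate} if some isomorphism of Coxeter systems $W\to W'$ maps $W_J$ to a conjugate of $W'_{J'}$.
\end{definition}

Passing to the reduction does not change the block, up to equivalence.

\section{Conjugate parabolic subgroups}\label{SecConj}

The aim of this section is to prove the following statement.

\begin{proposition}\label{PropConj}
If $W_J$ and $W_K$ are conjugate in $W$, then there is a gradable derived equivalence from $\cO(W,J)$ to $\cO(W,K)$ which is given by a tilting module.
\end{proposition}

\subsection{Soergel bimodules}
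In this section only, $V$ is placed in degree $2$. Tensor products over $R$ are written as juxtaposition. Set $\sB_J=R\otimes_{R^J}R$ and $\sB_s=\sB_{\{s\}}$. Let $\cS(K,J)$ be the category of graded $R^K$-$R^J$-bimodules generated, under shifts, finite sums and summands, by the restrictions of the products $\sB_{s_1}\cdots\sB_{s_k}$. The category $\cS(J)$ of graded $R^J$-modules is generated in the same way by the modules $\sB_{s_1}\cdots\sB_{s_k}\otimes_R\mC$. These categories, and their bounded homotopy categories, are Krull--Schmidt. We need three known facts.

\begin{enumerate}[(A)]
\item If $s_1\cdots s_k$ is a reduced expression for the longest element of $W_J$, then $\sB_J$ is the unique indecomposable summand of $\sB_{s_1}\cdots\sB_{s_k}$ which does not occur, up to shift, in a shorter product of the $\sB_s$ with $s\in J$, see \cite{So2,Wi}. Consequently, the categories $\cS(K,J)$ are closed under composition of bimodules, and $\cS(K,J)$ maps $\cS(J)$ to $\cS(K)$.
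\item The category $\cS(J)$ is equivalent to that of graded projective objects of $\cO(W,J)$, and likewise without gradings. Restriction and induction along $R^J\subset R$ correspond to translation onto and out of the wall, see \cite{So1,BGS}.
\item Let $\sF_s$ be the complex $R\langle2\rangle\to\sB_s$, $1\mapsto\alpha_s\otimes1+1\otimes\alpha_s$, with $\sB_s$ in position $0$. These complexes are invertible in $\cK^b(\cS(\varnothing,\varnothing))$ and satisfy the braid relations, see \cite{Ro}. Reduced expressions thus define complexes $\sF_w$, for $w\in W$. The cohomology of $\sF_w$ is the twisted regular bimodule $R_w$ in position $0$, and that of $\sF_w^{-1}$ is $R_{w^{-1}}$.
\end{enumerate}

\subsection{Restricting Rouquier complexes}
One-sided restrictions of $\sF_w$ were studied in \cite{Pa}. We will restrict on both sides. Choose $w$ with $wW_Jw^{-1}=W_K$ which has minimal length in $wW_J$. Then $w$ maps the positive roots of $W_J$ onto those of $W_K$, so $wJw^{-1}=K$. For $|J|=1$, the next lemma is well known.

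\begin{lemma}\label{LemSlide}
There is a homotopy equivalence $\sF_w\sB_J\sF_w^{-1}\simeq\sB_K$.
\end{lemma}

\begin{proof}
Conjugation by $\sF_w$ is a triangulated monoidal autoequivalence which commutes with the grading shift. Take $s\in J$ and set $s'=wsw^{-1}$. Since $ws=s'w$ is longer than $w$, conjugation sends $\sF_s$ to $\sF_{s'}$. The space $\Hom(\sF_s,R\langle2\rangle[1])$ is one dimensional, and its non-zero elements have cone $\sB_s[1]$. Hence conjugation sends $\sB_s$ to $\sB_{s'}$. Now apply (A).
\end{proof}

\begin{lemma}\label{LemTheta}
The restriction $X\in\cK^b(\cS(K,J))$ of $\sF_w$ has a direct summand $\Theta$ which is invertible, with inverse in $\cK^b(\cS(J,K))$.
\end{lemma}

\begin{proof}
Write $\Hom^\bullet$ for morphisms in the homotopy category of all internal degrees. Adjunction and invertibility of $\sF_w$ give
$$\End^\bullet(X)\;\cong\;\Hom^\bullet(\sB_K\sF_w\sB_J,\sF_w)\;\cong\;\Hom^\bullet(\sF_w^{-1}\sB_K\sF_w\sB_J,R).$$
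The same isomorphisms hold with $R_w$ in place of $\sF_w$. All complexes involved split as complexes of one-sided modules, so $H^0$ intertwines the two chains of isomorphisms. By Lemma~\ref{LemSlide}, the complex $\sF_w^{-1}\sB_K\sF_w\sB_J$ is homotopy equivalent to the bimodule $\sB_J\sB_J$. Hence $H^0$ is bijective on the last space, and therefore on the first. As $w(R^J)=R^K$, we obtain isomorphisms of graded algebras
$$\End^\bullet(X)\;\cong\;\End^\bullet_{R^K\otimes R^J}(R_w)\;\cong\;\End^\bullet_{R^J}(R).$$
The $R^J$-module $R$ is free, say of graded rank $p$. So $\End^\bullet(X)$ contains a full set of homogeneous matrix units, and $X\simeq\Theta^{\oplus p}$ for some complex $\Theta$. In the same way, the restriction $X'\in\cK^b(\cS(J,K))$ of $\sF_w^{-1}$ is of the form $(\Theta')^{\oplus p}$.

Now $X'\otimes_{R^K}X$ is the restriction of $\sF_w^{-1}\sB_K\sF_w\simeq\sB_J$. This means that
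$$(\Theta'\otimes_{R^K}\Theta)^{\oplus p^2}\;\simeq\;(R^J)^{\oplus p^2}.$$
By the Krull--Schmidt property, the split Grothendieck group of $\cK^b(\cS(J,J))$ detects isomorphism and is free over the Laurent polynomials in the grading shift. Hence $\Theta'\otimes_{R^K}\Theta\simeq R^J$. By symmetry, $\Theta\otimes_{R^J}\Theta'\simeq R^K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropConj}]
By Lemma~\ref{LemTheta}, fact (B) and finiteness of the global dimension, $\Theta\otimes_{R^J}-$ is a gradable derived equivalence.

On the regular block, $\sF_s$ acts as the derived shuffling functor. It preserves $\cD^{\le0}$, so its inverse preserves $\cD^{\ge0}$. For the longest element $w_0$ of $W$ and a projective module $P$, the complex $\sF_{w_0}P$ is a module, see \cite[Proposition~4.4]{MS}. Hence $\sF_wP\simeq\sF_{w_0w^{-1}}^{-1}\sF_{w_0}P$ lies in $\cD^{\le0}\cap\cD^{\ge0}$. Translation functors are exact and preserve projectives. Thus $X$, and with it $\Theta$, sends projective objects of $\cO(W,J)$ to modules.
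\end{proof}

\section{The centre of a block}\label{SecCentre}

We can now state the classification for reductive Lie algebras.

\begin{theorem}\label{ThmLie}
For two blocks $\cO(W,J)$ and $\cO(W',J')$, the following are equivalent.
\begin{enumerate}[$($i$)$]
\item The blocks are derived equivalent.
\item There is a gradable derived equivalence between them which is given by a tilting module.
\item Their centres are isomorphic as ungraded algebras.
\item The reductions of $(W,J)$ and $(W',J')$ are associate.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section.

\subsection{Heights and gradings}
From now on $V$ is placed in degree $1$. Then $\tC=\tC(W,J)$ has components $\tC_i=H^{2i}(G/P_J,\mC)$, so it satisfies Poincar\'e duality and the hard Lefschetz theorem. We have $\tC_1=V^{W_J}$. The top degree $N$ is the cardinality of the set $\Psi$ of positive coroots which do not vanish on $\tC_1$. The degree formula of \cite[24.10]{BH} states that there is a generator $\omega$ of $\tC_N$ with
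\begin{equation}\label{EqVol}
\xi^N\;=\;\Big(\prod_{\alpha\in\Psi}\alpha(\xi)\Big)\,\omega,\qquad\mbox{for all }\xi\in\tC_1.
\end{equation}
The {\em height} $\hgt(x)$ of a nilpotent element $x$ is the largest $k\ge0$ with $x^k\ne0$. The stabiliser of $\xi\in\tC_1$ in $W$ is conjugate to a standard parabolic subgroup. Applying \eqref{EqVol} to that subgroup, inside $\tC(W,\varnothing)$, we find
\begin{equation}\label{EqHt}
\hgt(\xi)\;=\;|\{\alpha\in\Psi\,|\,\alpha(\xi)\ne0\}|.
\end{equation}

\begin{lemma}\label{LemGr}
If $\tC=\tC(W,J)$ and $\tC'=\tC(W',J')$ are isomorphic as algebras, then they are isomorphic as graded algebras.
\end{lemma}

\begin{proof}
The elements $x$ of the radical of $\tC$ whose component in degree $1$ has the hard Lefschetz property form a dense open set. For such $x$, the filtration $M_k=\bigoplus_{N-2i\le k}\tC_i$ satisfies $xM_k\subset M_{k-2}$, and $x^k$ induces a bijection $\mathrm{gr}_k\to\mathrm{gr}_{-k}$ for all $k\ge0$. By \cite[1.6.1]{De}, these properties determine $M$ in terms of $x$. Given an isomorphism $\varphi:\tC\to\tC'$, we can choose $x$ such that both $x$ and $\varphi(x)$ are of this kind. Hence $\varphi$ respects the filtrations by degree, and we pass to associated graded algebras.
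\end{proof}

\subsection{Tensor factors}
We call a commutative algebra $Y$ {\em infinitesimal} if $Y=\mC\oplus\mathfrak m_Y$ for a nilpotent ideal $\mathfrak m_Y$. For finite dimensional algebras of this kind, cancellation of tensor factors goes back to \cite{Ho}. In Section~\ref{SecSuper} we have to cancel infinite dimensional ones, so we give a direct argument, modelled on the exchange property for modules.

\begin{lemma}\label{LemPrime}
Let $X=\tC(W,J)$, with $W$ irreducible and $J\ne S$. Assume that $X\otimes Y\cong U\otimes U'$, for infinitesimal algebras $Y,U,U'$. Then, possibly after interchanging $U$ and $U'$, we have $U\cong X\otimes U_0$ and $Y\cong U_0\otimes U'$, for some infinitesimal algebra $U_0$.
\end{lemma}

\begin{proof}
Identify the two tensor products with one algebra $T$, and let $p,q,q'$ be its projections onto the subalgebras $X,U,U'$. Consider the algebra morphism
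$$\mu:\;X\;\subset\;U\otimes U'\;\xrightarrow{\;p\otimes p\;}\;X\otimes X.$$
For $\xi\in X_1$, the component of $\mu(\xi)$ in degree $1$ is $f(\xi)\otimes1+1\otimes f'(\xi)$, where $f(\xi)$ and $f'(\xi)$ are the components in degree $1$ of $pq(\xi)$ and $pq'(\xi)$. Since $\mu$ is a section of the multiplication map, $f+f'$ is the identity of $X_1$. Looking at terms of lowest degree, we see that
$$\hgt(f(\xi))+\hgt(f'(\xi))\;\le\;\hgt(\mu(\xi))\;\le\;N.$$
For generic $\xi$, each of the $N$ elements of $\Psi$ is non-zero on at least one of $f(\xi)$ and $f'(\xi)$. By \eqref{EqHt}, it is non-zero on exactly one. So each $\alpha\in\Psi$ satisfies $\alpha\circ f=0$ or $\alpha\circ f=\alpha$ on $X_1$. The simple coroots in $\Psi$ form a basis of $X_1^*$, in which all coordinates of the highest coroot are non-zero. It follows that $f$ is zero or the identity. By symmetry, we assume the latter. Then $pq$ fixes the socle $\mC\xi^N$ of $X$, so it restricts to an automorphism of $X$.

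Set $X'=q(X)\cong X$ and $U_0=U/\mathfrak m_{X'}U$. Over an infinitesimal algebra, a morphism to a free module is bijective as soon as it is bijective modulo the maximal ideal. Applied over $Y$, this shows that multiplication $X'\otimes Y\to T$ is an isomorphism. Hence $Y\cong T/\mathfrak m_{X'}T=U_0\otimes U'$. Applied over $X'$, it shows that the composition $U\subset X'\otimes Y\to X'\otimes U_0$ is an isomorphism.
\end{proof}

\begin{corollary}\label{CorCancel}
Let $(W,J)$ and $(W',J')$ be reduced pairs, and assume that $\tC(W,J)\otimes Z\cong\tC(W',J')\otimes Z$ for some infinitesimal algebra $Z$. Then the irreducible factors of the two pairs can be matched so that corresponding factors have isomorphic algebras $\tC$.
\end{corollary}

\begin{proof}
For $X$ as in Lemma~\ref{LemPrime} and $T$ infinitesimal, let $v_X(T)$ be the largest $k$ such that $X^{\otimes k}$ is a tensor factor of $T$. This is finite, as $\mathfrak m_T$ is nilpotent. Repeated use of the lemma gives $v_X(U\otimes U')=v_X(U)+v_X(U')$. The case $Y=\mC$ of the lemma shows that $X$ has no proper tensor decomposition. Hence $v_X(\tC(W,J))$ counts the irreducible factors with algebra isomorphic to $X$, and we can cancel $v_X(Z)$.
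\end{proof}

\subsection{Irreducible Weyl groups}

\begin{proposition}\label{PropIrr}
Let $(W,J)$ and $(W',J')$ be reduced pairs with $W$ and $W'$ irreducible. If $\tC(W,J)\cong\tC(W',J')$, then the pairs are associate.
\end{proposition}

By Lemma~\ref{LemGr}, we may use all invariants of the graded algebra $\tC=\tC(W,J)$. Let $\sd(W)$ and $\sd(W_J)$ be the multisets of degrees of $W$ and $W_J$ acting on $V$. The second contains $1$ with multiplicity $r=\dim\tC_1$. The Hilbert series of $\tC$ is $\prod_d(1-z^d)^{\delta(d)}$, where $\delta(d)$ is the multiplicity of $d$ in $\sd(W)$ minus that in $\sd(W_J)$. So $\delta$ is an invariant, and so is the Coxeter number $h$ of $W$, which is the largest $d$ with $\delta(d)\ne0$. By \eqref{EqVol}, another invariant is the arrangement $\cH$ of the hyperplanes $\ker\alpha\subset\tC_1$, for $\alpha\in\Psi$, counted with multiplicities. We refer to \cite{GP} for the degrees and for the conjugacy classes of parabolic subgroups.

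In types $B_n$ and $D_n$, the pair is determined up to association by a {\em symbol} $(n_1,\dots,n_r;q)$, in which the order of the $n_i$ is irrelevant. Here $n=q+\sum n_i$, and $W_J$ is $S_{n_1}\times\dots\times S_{n_r}\times B_q$, respectively $S_{n_1}\times\dots\times S_{n_r}\times D_q$ with $q\ne1$. The multiset $\sd(W_J)$ is the union of the intervals $\{1,\dots,n_i\}$ and, if $q>0$, of
$$\sd(B_q)=\{2,4,\dots,2q\},\qquad\mbox{respectively}\qquad\sd(D_q)=\{2,4,\dots,2q-2,q\}.$$
Set $\kappa=4q+1$ in type $B$ and $\kappa=4q-1$ in type $D$. In the natural coordinates on $\tC_1=\mC^r$, the arrangement $\cH$ consists of
\begin{equation}\label{EqArr}
x_i=\pm x_j\;\mbox{ with multiplicity }n_in_j,\qquad x_i=0\;\mbox{ with multiplicity }\tfrac12n_i(n_i+\kappa).
\end{equation}
The cases where these invariants do not suffice are covered by the next lemma, which is proved in Appendix~\ref{App}.

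\begin{lemma}\label{LemTwins}
In each of the following cases, the two algebras $\tC$ are not isomorphic:
\begin{enumerate}[$($i$)$]
\item the symbols $(2q-1;q)$ and $(2q;q-1)$ in type $B_{3q-1}$, for $q\ge2$;
\item the symbol $(6;1)$ in type $B_7$ and the symbol $(3;5)$ in type $D_8$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{PropIrr}]
{\em Step 1: the type of $W$.} Inspection of the degrees divides the reduced irreducible pairs into three classes.
\begin{itemize}
\item We have $\delta(h-1)>0$ precisely in type $A$, apart from the pairs $(A_n,A_{n-1})$.
\item We have $\delta(h-1)\le0<\delta(h-2)$ precisely in types $B$ and $D$, apart from the pairs $(D_{n+1},D_n)$ with $n\ge4$.
\item There remain the two excluded series and the exceptional types. For these, $\dim\tC=|W/W_J|$ is equal to $h$, equal to $h+2$ and at least $2h$, respectively.
\end{itemize}
The exceptional types are separated by $h$, except for $F_4$ and $E_6$, where $\delta(9)>0$ holds precisely for $E_6$. So $W$ and $W'$ have the same type, or they have types $B_n$ and $D_{n+1}$ with $n\ge3$.

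{\em Step 2: $B_n$ versus $D_{n+1}$.} Assume that the pairs have symbols $(n_1,\dots,n_r;p)$ in type $B_n$ and $(n'_1,\dots,n'_r;q)$ in type $D_{n+1}$. Equality of the functions $\delta$ means that $\sd(W'_{J'})$ is obtained from $\sd(W_J)$ by adding one entry $n+1$. If some $n'_i$ equals $n+1$, then $\sd(W_J)=\{1,\dots,n\}$. This forces $(W,J)=(B_n,A_{n-1})$, which is not reduced.

Otherwise $n+1$ is even, is at most $2q-2$, and occurs once in $\sd(W'_{J'})$. So it does not occur in $\sd(W_J)$, all of whose entries are therefore at most $n$. Hence $n+1=2q-2$, so that $q\ge3$ and $\sum n'_i=q-2$. Thus $\sd(W_J)$ consists of $q$, the numbers $2,4,\dots,2q-4$, and the intervals $\{1,\dots,n'_i\}$, which end before $q-1$.

Set $k=\max n_i$. Since $q$ is odd or occurs twice in $\sd(W_J)$, we have $k\ge q$. Then $q-1$ occurs, so $q$ is odd. Hence $q+2$ does not occur and $k\le q+1$. On the other hand, $p\le n-k\le q-3$, so the entry $2q-4$ forces $k\ge2q-4$. This leaves $q\in\{3,5\}$. For $q=3$, we get the non-reduced pair $(B_3,A_2)$. For $q=5$, we get $n=7$ and $k=6$, and the entry $3$ forces $r=1$ and $n'_1=3$. This is excluded by Lemma~\ref{LemTwins}(ii). From now on we can assume $W=W'$, and thus $\sd(W_J)=\sd(W_{J'})$.

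{\em Step 3: types $A$, $E$, $F$ and $G$.} A product of symmetric groups is determined by its degrees, which settles type $A$. In type $G_2$, only $J=\varnothing$ is reduced. In type $F_4$, the pairs up to association have $W_J$ trivial or of type $A_1$, $A_1^2$, $A_2$, $B_2$, $A_1\times A_2$ or $B_3$, and these have different degrees.

In type $E$, the proper parabolic subgroups which are not products of symmetric groups have types $D_4\times A_i$ or $D_5\times A_i$ with $0\le i\le2$, or $D_6$, $D_7$, $E_6$, $E_6\times A_1$, $E_7$. Their multisets of degrees are pairwise different. They also differ from those of products of symmetric groups, since the largest degree $d$ is at least $6$ and $d-1$ is missing. So $W_J$ and $W_{J'}$ have the same type. This implies conjugacy, except for the types $A_1^3$, $A_1\times A_3$ and $A_5$ in $E_7$, which form two classes each. Each of these types forms one class in $E_6$, so precisely one of the two classes has a member inside $E_6\subset E_7$. The conjugates of $E_6$ are the only parabolic subgroups with $36$ reflections. By \eqref{EqHt}, precisely one of the two algebras thus has an element of height $63-36=27$ in degree $1$.

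{\em Step 4: types $B$ and $D$.} Let the symbols be $(n_1,\dots,n_r;q)$ and $(n'_1,\dots,n'_r;q')$. If $q=q'$, the degrees show that the symbols agree. So we assume $q>q'$.

Let $r=1$. In type $B$, we have $\{n_1+1,\dots,n'_1\}=\{2q'+2,2q'+4,\dots,2q\}$. Hence the symbols are $(2q-1;q)$ and $(2q;q-1)$, with $q\ge2$ since the pairs are reduced. This is excluded by Lemma~\ref{LemTwins}(i). In type $D$, if $q'\ge2$, then $q'$ would have to occur among $2q',2q'+2,\dots,2q-2,q$, which is absurd. So $q'=0$ and $\sd(D_q)=\{n_1+1,\dots,n_1+q\}$. This gives the symbols $(1;3)$ and $(4;0)$ in $D_4$, which are associate by triality.

Let $r\ge2$. As $q>0$, all $r^2$ hyperplanes in \eqref{EqArr} occur in $\cH$, and thus also in the arrangement $\cH'$ of the second pair. If $r\ge3$, the coordinate hyperplanes are those which contain no subspace of codimension $2$ lying on exactly three of these hyperplanes. So an isomorphism $\cH\to\cH'$ permutes them. After renumbering, we get $n_in_j=n'_in'_j$ for all $i\ne j$. Hence $n_i=n'_i$ for all $i$, contrary to $q>q'$.

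Finally, let $r=2$ and write the symbols as $(a,b;q)$ and $(a',b';q')$. The functions $\mu(x)=x(x+\kappa)/2$ and $\mu'(x)=x(x+\kappa')/2$ are strictly increasing for $x\ge1$, with $\mu>\mu'$. We have an equality of multisets
$$\{ab,\,ab,\,\mu(a),\,\mu(b)\}\;=\;\{a'b',\,a'b',\,\mu'(a'),\,\mu'(b')\}.$$
If $ab=a'b'$, we may assume $\mu(a)=\mu'(a')$ and $\mu(b)=\mu'(b')$. Then $a<a'$ and $b<b'$, a contradiction. Hence $\mu(a)=\mu(b)=a'b'$ and $\mu'(a')=\mu'(b')=ab$, so $a=b$ and $a'=b'$. Comparing multiplicities of degrees modulo $2$, we see that the largest degree of the factor $B_q$ or $D_q$ occurs in that factor an even number of times. This happens only for $D_2$. Then $q'=0$ and $a'=a+1$, and $\mu'(a')=a^2$ gives $a=1$. The symbols $(1,1;2)$ and $(2,2;0)$ in $D_4$ are associate by triality.
\end{proof}

\subsection{Derived equivalences}

\begin{proof}[Proof of Theorem~\ref{ThmLie}]
We may assume that both pairs are reduced. Clearly (ii) implies (i), and (i) implies (iii) by \cite[Proposition~9.2]{Ri}. Corollary~\ref{CorCancel} with $Z=\mC$ and Proposition~\ref{PropIrr} show that (iii) implies (iv). Proposition~\ref{PropConj} shows that (iv) implies (ii).
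\end{proof}

\begin{example}
The $256$ blocks $\cO(E_8,J)$ are pairwise inequivalent by \cite{Co}, and they fall into $41$ derived equivalence classes. In type $E_7$, there are two blocks with $W_J$ of type $A_5$ which are not derived equivalent. So abstract isomorphism of the stabilisers, which is the criterion of \cite[Theorem~B]{CM1} in type $A$, is not sufficient in general.
\end{example}

\section{Superalgebras}\label{SecSuper}

\subsection{The classification}
For category $\cO$ over $\gl(m|n)$ we follow \cite[Section~2]{BG}. In particular, morphisms are even and the parity of a weight space is fixed by its weight. All objects have finite length, there are enough projectives and injectives, and projectives have Verma flags which satisfy BGG reciprocity. We write an integral weight $\lambda$ as the word
$$(a_1,\dots,a_m\,|\,b_1,\dots,b_n)\in\mZ^{m+n},\qquad a_k=(\lambda+\rho,\varepsilon_k),\quad b_l=(\lambda+\rho,\delta_l).$$
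By \cite{CMW}, two words lie in the same block if and only if they define the same function
$$\gamma:\mZ\to\mZ,\qquad\gamma(i)=|\{k\,|\,a_k=i\}|-|\{l\,|\,b_l=i\}|.$$
The {\em degree of atypicality} $t$ is the maximal number of disjoint pairs $(k,l)$ with $a_k=b_l$. The data $(\gamma,t)$ determine $m$ and $n$, and we denote the block by $\cO(\gamma,t)$.

Now let $\fg$ be a finite direct sum of reductive Lie algebras and general linear Lie superalgebras. We use $\boxtimes$ for blocks over direct sums. By \cite{CMW}, each block for $\gl(m|n)$ is equivalent to an integral block for a direct sum of general linear Lie superalgebras. By \cite{Go}, the typical block $\cO(\gamma,0)$ is equivalent to a block for $\gl(m)\oplus\gl(n)$. Hence every block for $\fg$ is equivalent to one of the form
\begin{equation}\label{EqBlock}
\cB\;=\;\cO(W,J)\boxtimes\cO(\gamma_1,t_1)\boxtimes\dots\boxtimes\cO(\gamma_s,t_s),\qquad\mbox{with all }t_j>0.
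\end{equation}
Its degree of atypicality is $t=t_1+\dots+t_s$.

\begin{theorem}\label{ThmSuper}
Let $\cB$ and $\cB'$ be blocks as in \eqref{EqBlock}, the data for $\cB'$ being marked by primes.
\begin{enumerate}[$($i$)$]
\item The blocks are derived equivalent if and only if the reductions of $(W,J)$ and $(W',J')$ are associate, $s=s'$ and, after reordering,
$$t_j=t'_j\qquad\mbox{and}\qquad\gamma_j=\pm\gamma'_j\circ\sigma_j,\qquad\mbox{for }1\le j\le s,$$
with permutations $\sigma_j$ of $\mZ$. In that case they are gradable derived equivalent.
\item The blocks are equivalent if and only if $\cO(W,J)\simeq\cO(W',J')$ and the conditions in $($i$)$ can be met with each $\sigma_j$ of the form $i\mapsto\pm i+c_j$.
\end{enumerate}
\end{theorem}

\begin{example}
Take $t=1$, and functions $\gamma$ and $\gamma'$ with non-zero values $2,-1,-1,-1$ and $-2,1,1,-1$. Both define blocks for $\gl(3|4)$, and we can arrange $|\gamma|=|\gamma'|$. These blocks are not derived equivalent, in contrast with the expectation in \cite{BG}.
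\end{example}

\subsection{The lattice of projective modules}
Let $\Lambda=\Lambda_0\times\Lambda_1\times\dots\times\Lambda_s$ be the set of highest weights of $\cB$. Here $\Lambda_0=W/W_J$ and the other factors are sets of words. For $\lambda\in\Lambda$, let $e_\lambda=\pm[\Delta(\lambda)]$, where the sign is given by the parity of the sum of all letters $b_l$. We declare the $e_\lambda$ to be orthonormal and regard their linear combinations as functions on $\Lambda$. Verma flags embed the split Grothendieck group of projective objects as a sublattice
$$L\;=\;\mZ\Lambda_0\otimes L_1\otimes\dots\otimes L_s\;\subset\;\mZ\Lambda.$$
By BGG reciprocity, we have $\langle[P],[Q]\rangle=\dim\Hom(P,Q)$.

Suppose that $a_k=b_l$ in one of the words of $\lambda\in\Lambda$. Replacing these two letters by $i\in\mZ$ gives a point $\lambda_i\in\Lambda$. We call the set $\{\lambda_i\,|\,i\in\mZ\}$ a {\em line}. The next two lemmata are closely related to the description of the span of the projectives as a socle in \cite{HPS}.

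\begin{lemma}\label{LemLine}
Let $\ell=\{\lambda_i\}$ be a line.
\begin{enumerate}[$($i$)$]
\item The values of any $f\in L$ on $\ell$ add up to zero.
\item For $i\ne j$, there is an indecomposable projective $P$ with $\ell\cap\supp[P]=\{\lambda_i,\lambda_j\}$ if and only if $|i-j|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider $\cB=\cO(\gamma,t)$. The line has the direction of the odd root $\alpha=\varepsilon_k-\delta_l$. Choose a Borel subalgebra $\mathfrak b'$, with the standard even part, for which $\alpha$ is simple. It defines the same category $\cO$, and $\Delta(\lambda_i)$ has the same character as the $\mathfrak b'$-Verma module with highest weight $\nu_i=\lambda_i+\rho-\rho'$, see \cite[Section~2]{BG}. We have $\nu_{i+1}=\nu_i+\alpha$ and $(\nu_i,\alpha)=0$. So $\nu_i$ defines a one dimensional module over the parabolic subalgebra $\mathfrak b'+\fg_{-\alpha}$. Let $M_i\in\cO$ be the induced module. Characters show that $[\Delta(\lambda_i)]=[M_i]+[M_{i-1}]$. Hence, for any projective $P$,
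$$(P:\Delta(\lambda_i))\;=\;h_i+h_{i-1},\qquad\mbox{where }h_i=\dim\Hom(P,M_i).$$
In particular, almost all $h_i$ vanish. This gives (i), as the signs in the definition of $e_\lambda$ alternate along $\ell$. It also gives the `only if' part of (ii). The weight $\nu_i$ occurs in $M_j$ only for $j=i$. So, for the projective cover of the top of $M_i$, only $h_i$ is non-zero. This gives the `if' part.
\end{proof}

Choose $t_j$ disjoint pairs of equal letters $a_k=b_l$ in the $j$th word of $\lambda$, for each $j$, and let their values vary independently. The resulting copy of $\mZ^t$ in $\Lambda$ is called a {\em flat}. Every point lies in a flat. A line which meets a flat twice is parallel to one of its coordinate axes and contained in it.

A point is {\em regular} if it lies on exactly $t$ lines. In a flat, this means that the coordinates belonging to the $j$th word are distinct and outside $\supp\gamma_j$, for each $j$. A regular point lies in a unique flat. A {\em cube} is a subset $\{z_1,z_1'\}\times\dots\times\{z_t,z'_t\}$ of a flat which consists of $2^t$ regular points.

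\begin{lemma}\label{LemApprox}
\begin{enumerate}[$($i$)$]
\item For each $\lambda\in\Lambda$, there is a sequence $f_1,f_2,\dots$ in $L$ such that $\langle g,f_k\rangle\to g(\lambda)$, for every square summable function $g$ on $\Lambda$.
\item The support of a non-zero element of $L$ has at least $2^t$ points. The supports with exactly $2^t$ points are the cubes.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct elements of $L$. By taking tensor products, it suffices to do so for $\cO(\gamma,t)$. Let $\{v_i\}$ be the standard basis of the natural $\mathfrak{sl}_\infty$-module and $\{w_i\}$ the dual basis of its restricted dual. Identify $e_\lambda$ with $v_{a_1}\otimes\dots\otimes v_{a_m}\otimes w_{b_1}\otimes\dots\otimes w_{b_n}$. Translation functors then act as the Chevalley generators, see \cite{Br,BLW}. So the $\mQ$-span $\mathbb L$ of the classes of projectives in all integral blocks is a submodule, and hence is stable under elementary matrices. It contains $e_\nu$ for typical $\nu$, since typical blocks have finite unitriangular decomposition matrices.

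Let $I$ be the set of letters of $\lambda$ and choose an injection $I\to\mZ\setminus I$, $i\mapsto i'$. The product of the elementary matrices $v_i\mapsto v_i+v_{i'}$ sends $w_{i'}$ to $w_{i'}-w_i$. Applying it to the typical word $(a_1,\dots,a_m\,|\,b'_1,\dots,b'_n)$, we find
$$\bigotimes_{k=1}^m(v_{a_k}+v_{a'_k})\otimes\bigotimes_{l=1}^n(w_{b_l}-w_{b'_l})\;\in\;\mathbb L.$$
The component $f$ of this tensor in the block of $\lambda$ has integer values, so $f\in L$ by unitriangularity. The difference $f-e_\lambda$ is a signed sum of fewer than $2^{m+n}$ words, each containing a primed letter. Letting the primed letters tend to infinity proves (i). If $\lambda$ is regular, with coordinates $z_1,\dots,z_t$, then $\supp f=\prod_k\{z_k,z'_k\}$. So every cube is a support.

Now let $f\in L$ be non-zero, and choose a flat which meets $\supp f$. A non-zero, finitely supported function on $\mZ^t$ with zero sums along all lines parallel to the axes has at least $2^t$ points in its support, with equality only for a product of sets of size two. Indeed, at least two slices $\mZ^{t-1}\times\{z\}$ carry non-zero functions, and if there are only two, then these functions are opposite; now use induction. By Lemma~\ref{LemLine}(i), we thus have $|\supp f|\ge2^t$. In case of equality, $\supp f$ is such a product inside the flat. Every line through one of its points contains a second one, and thus lies in the flat. So all its points are regular.
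\end{proof}

\begin{proposition}\label{PropBij}
A derived equivalence from $\cB$ to $\cB'$ induces an isometry $L\to L'$. This isometry is of the form $e_\lambda\mapsto\pm e_{\pi(\lambda)}$, for a bijection $\pi:\Lambda\to\Lambda'$. Moreover, $t=t'$.
\end{proposition}

\begin{proof}
As in \cite{Ha}, an object $X$ of $\cD^b(\cB)$ is isomorphic to a bounded complex of projectives if and only if $\Hom(X,-)^*$ is representable. Indeed, for such a complex the Nakayama functor provides the representing object. Conversely, if $Y$ is a representing object, then $\Hom(X,M[i])^*\cong\Hom(M[i],Y)$ vanishes for large $i$, uniformly in the simple module $M$. So the minimal projective resolution of $X$ is bounded. The equivalence thus preserves these complexes and their Euler form, which gives the isometry.

By Lemma~\ref{LemApprox}(i), the lattice $L$ spans a dense subspace of the real Hilbert space $l^2(\Lambda)$, and
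$$\{g\in l^2(\Lambda)\,|\,\langle g,L\rangle\subset\mZ\}\;=\;\mZ\Lambda.$$
So the isometry extends to the Hilbert spaces and maps $\mZ\Lambda$ onto $\mZ\Lambda'$. The unit vectors of $\mZ\Lambda$ are the $\pm e_\lambda$, which gives $\pi$. Finally, $t=t'$ by Lemma~\ref{LemApprox}(ii).
\end{proof}

\subsection{Regular lines}
In this subsection we take $\pi$ as in Proposition~\ref{PropBij} and assume $t>0$. A line is {\em regular} if it contains a regular point. In that case almost all its points are regular, and it lies in a unique flat.

\begin{lemma}\label{LemReg}
The bijection $\pi$ matches regular points with regular points and regular lines with regular lines. Two regular lines lie in the same flat if and only if their images do.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemApprox}(ii), $\pi$ matches the cubes, whose union is the set of regular points. Call two distinct regular points {\em adjacent} if they lie on a line. This happens if and only if the two points form the intersection of two cubes, possibly equal. So $\pi$ preserves adjacency. The connected components for adjacency are the sets of regular points of the flats. The maximal sets of pairwise adjacent points are the sets $\ell^\circ$ of regular points of the regular lines $\ell$. It remains to show that $\pi(\ell^\circ)=(\ell')^\circ$ implies $\pi(\ell)=\ell'$.

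The indicator function $1_\ell$ is orthogonal to $L$. So there is a function $g$ orthogonal to $L'$ with support $\pi(\ell)$. Any two points of $(\ell')^\circ$ form an edge of a cube which avoids the finite set $\pi(\ell)\setminus\ell'$. An element of $L'$ with this cube as support takes opposite values at the two points. Hence $g$ takes a constant value $c\ne0$ on $(\ell')^\circ$. Then $g-c1_{\ell'}$ is finitely supported and orthogonal to $L'$, so it vanishes by Lemma~\ref{LemApprox}(i).
\end{proof}

\begin{lemma}\label{LemCore}
Let $\ell=\{\lambda_i\}$ be a regular line which varies the word of a factor $\cO(\gamma,u)$ of $\cB$, and let $\pi(\ell)=\{\lambda'_i\}$ vary the word of the factor $\cO(\gamma',u')$ of $\cB'$. Define a permutation $\sigma$ of $\mZ$ by $\pi(\lambda_i)=\lambda'_{\sigma(i)}$. Then $u=u'$ and $\gamma=\pm\gamma'\circ\sigma$.
\end{lemma}

\begin{proof}
There are two kinds of non-regular points $\lambda_i$ on $\ell$. For the first kind, $i$ is one of the $u-1$ other coordinates of the flat of $\ell$ which belong to the same word. A second regular line of that flat passes through such a point. For the second kind, $i\in\supp\gamma$, and we call $\lambda_i$ a {\em core point}. There the letter $i$ occurs $|\gamma(i)|+1$ times on one side of the word and once on the other. The regular lines through $\lambda_i$ are those which vary two letters $i$. There are $|\gamma(i)|+1$ of them, and they lie in different flats, since all use the single letter $i$. By Lemma~\ref{LemReg}, $\pi$ preserves each kind of point, for all regular lines. Hence $u=u'$ and $|\gamma|=|\gamma'|\circ\sigma$.

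Call two distinct regular lines {\em neighbours} if they meet in a core point. Represent a regular line by putting $\ast$ for the two varying letters. Its neighbours through the core point labelled by $i$ are obtained by interchanging a letter $i$ with the $\ast$ on the same side. This is the left side if $\gamma(i)>0$ and the right side if $\gamma(i)<0$.

Take $i\ne j$ in $\supp\gamma$, and any neighbours $\ell_1\ni\lambda_i$ and $\ell_2\ni\lambda_j$ of $\ell$. If $\gamma(i)\gamma(j)<0$, we can perform both interchanges, and obtain a common neighbour of $\ell_1$ and $\ell_2$ different from $\ell$. If $\gamma(i)\gamma(j)>0$, then, in three suitable positions on one side,
$$\ell=(\ast,i,j),\qquad\ell_1=(i,\ast,j),\qquad\ell_2=(j,i,\ast).$$
Apart from $\ell$, all neighbours of $\ell_1$ have $i$ in the first of these positions, and all neighbours of $\ell_2$ have $j$ there. So $\ell$ is the only common neighbour. As $\pi$ preserves neighbours, $\gamma(i)\gamma(j)$ and $\gamma'(\sigma i)\gamma'(\sigma j)$ have the same sign.
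\end{proof}

\subsection{Derived and Morita equivalences}

\begin{proof}[Proof of Theorem~\ref{ThmSuper}]
{\em Sufficiency.} Tensoring with a multiple of the supertrace translates $\gamma$. Consider the automorphism $x\mapsto-x^{st}$ of $\gl(m|n)$, composed with conjugation by the longest element of $S_m\times S_n$, and the obvious isomorphism $\gl(m|n)\cong\gl(n|m)$. Both respect the Cartan and the even Borel subalgebras, so they induce equivalences of categories $\cO$, after adjusting parities. On characters of Verma modules one sees that, up to translation, they replace $\gamma(i)$ by $\gamma(-i)$ and by $-\gamma(-i)$, respectively. This gives the equivalences in (ii).

By \cite[Theorem~6.4]{CR}, the Rickard complexes of translation functors give derived equivalences which interchange $\gamma(i)$ and $\gamma(i+1)$. They are gradable, see \cite[Section~4]{BG}. Since $\gamma$ has finite support, any permutation of its values is achieved in finitely many steps. These equivalences, those of Theorem~\ref{ThmLie}, and their inverses can be given by bounded complexes of graded bimodules. So they can be applied to one factor of \eqref{EqBlock} at a time, which gives the equivalences in (i).

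{\em Necessity in (i).} By Proposition~\ref{PropBij}, we have $t=t'$. For $t=0$ we are in the setting of Theorem~\ref{ThmLie}, so assume $t>0$. Among the lines through a regular point $\lambda$, exactly $t_j$ belong to the $j$th factor. The bijection $\pi$ matches them with the lines through $\pi(\lambda)$. By Lemma~\ref{LemCore}, the blocks $\cB$ and $\cB'$ thus have equally many factors $\cO(\gamma,u)$ with given $u$ and with $\gamma$ given up to sign and permutation. This proves the conditions on $s$, $t_j$ and $\gamma_j$.

Let $\cA$ and $\cA'$ be the products of the atypical factors. We now know that they are derived equivalent. A triangulated equivalence between bounded homotopy categories of projectives preserves the centre, also when there are infinitely many indecomposable projectives, see \cite[Section~9]{Ke} and \cite{HS}. With $Z=\cZ(\cA)\cong\cZ(\cA')$, we obtain
$$\tC(W,J)\otimes Z\;\cong\;\cZ(\cB)\;\cong\;\cZ(\cB')\;\cong\;\tC(W',J')\otimes Z.$$
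Every indecomposable projective $P$ in $\cA$ is a summand of a module induced from an indecomposable projective over the even subalgebra. So the lengths of their Verma flags are bounded, and $\dim\End(P)\le d$ for some $d$ independent of $P$. An element of $Z$ acts on each $P$ as a scalar plus an element of the radical of $\End(P)$. The scalar is independent of $P$, as $\cA$ is a block. Hence $Z=\mC\oplus\mathfrak m$ with $\mathfrak m^d=0$. Corollary~\ref{CorCancel} and Proposition~\ref{PropIrr} now show that the reductions of $(W,J)$ and $(W',J')$ are associate.

{\em Necessity in (ii).} For an equivalence $\cB\simeq\cB'$, the bijection $\pi$ matches the supports of the indecomposable projectives. By Lemma~\ref{LemLine}(ii), each permutation $\sigma$ in Lemma~\ref{LemCore} then preserves consecutive integers, so it is of the form $i\mapsto\pm i+c$. Counting lines as above gives the conditions on the atypical factors.

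Next we claim that $\pi$ respects the fibres of $\Lambda\to\Lambda_0$. It suffices to show that the subsets $\Omega\subset\Lambda$ with $1_\Omega\cdot L\subset L$, for the pointwise product, are precisely the unions of fibres. Fibres clearly have this property. Conversely, by Lemma~\ref{LemLine}, such an $\Omega$ contains both or neither of any two consecutive points of a line. So it contains every flat which it meets. For a factor $\cO(\gamma,u)$ with $u>0$, the group $S_m\times S_n$ acts transitively on the flats. It is generated by the transpositions which involve a varying position of a given flat, and each of these fixes a point of that flat. Hence any two flats in a fibre are joined by a chain of intersecting flats, which proves the claim.

We get a bijection $\Lambda_0\to\Lambda'_0$ which matches the supports of the indecomposable projectives of $\cO(W,J)$ and $\cO(W',J')$. These supports are the principal ideals for the Bruhat orders, so the Bruhat orders on $W/W_J$ and $W'/W'_{J'}$ are isomorphic. By \cite[Theorem~1]{Co}, this implies $\cO(W,J)\simeq\cO(W',J')$.
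\end{proof}

\section{Open questions}\label{SecQ}

Theorems~\ref{ThmLie} and~\ref{ThmSuper} suggest the following problems.
\begin{enumerate}
\item Can Proposition~\ref{PropIrr} be proved without the classification of Weyl groups?
\item What are the derived equivalence classes of blocks of parabolic category $\cO$ in arbitrary type?
\item Does the Euler form on projective modules determine the derived category of an atypical integral block for $\mathfrak{osp}(m|2n)$?
\end{enumerate}

\appendix

\section{Isotropic Grassmannians}\label{App}

For $k\ge2$ and $m\ge1$, let $\tC^{k,m}$ be the algebra $\tC$ for the symbol $(k;m)$ in type $B_{k+m}$. In coordinates $x_1,\dots,x_k,y_1,\dots,y_m$, its relations are $\prod_i(1-zx_i^2)\prod_j(1-zy_j^2)=1$. Hence
$$\tC^{k,m}\;=\;\mC[x_1,\dots,x_k]^{S_k}/\big(h_j(x_1^2,\dots,x_k^2),\;j>m\big),$$
where $h_j$ is the complete symmetric polynomial. The top degree is $N=2km+k(k+1)/2$. With $p_j=\sum_ix_i^j$, the elements $p_2$ and $p_1^2$ form a basis in degree $2$.

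\begin{lemma}\label{LemHt}
In $\tC^{k,m}$, we have $\hgt(p_2)\le km$. Every non-zero element $g$ of degree $2$ satisfies $\hgt(g)>(k-1)m$.
\end{lemma}

\begin{proof}
The symmetric polynomials in the $x_i^2$ generate a quotient of the cohomology ring of the Grassmannian of $k$-planes in $\mC^{k+m}$, with $p_2$ as the image of a divisor class. This proves the first claim. Since $p_1^N\ne0$, the second claim holds for $p_1^2$. So we can assume $g=p_2+\beta p_1^2$. Set $e=\hgt(g)$ and
$$F=h_{m+1}(x_1^2,\dots,x_k^2),\qquad g_j=p_{2j+2}+\beta p_1p_{2j+1},\quad\mbox{for }0\le j<k.$$
The derivation which raises each coordinate $x_i$ and $y_i$ to the power $2j+1$ commutes with $W$, so it acts on $\tC^{k,m}$. It sends $g$ to $2g_j$. Applying it to $g^{e+1}=0$, we get $g^eg_j=0$. By Poincar\'e duality, some element of degree $N-2e$ does not annihilate $g^e$, and thus lies outside the ideal generated by the $g_j$. The polynomial ring is free over the symmetric polynomials, with a basis element in degree $\binom k2$. Therefore
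$$Q\;=\;\mC[x_1,\dots,x_k]/(F,g_0,\dots,g_{k-1})$$
is non-zero in degree $N-2e+\binom k2=2km-2e+k^2$.

We claim that $F$ and the $g_j$ have no common zero $x\ne0$. For $c\ne0$, let $n_\pm$ be the number of coordinates of such a zero which equal $\pm c$. Since $g_j=\sum_ix_i^{2j}\cdot x_i(x_i+\beta p_1)$, Vandermonde's determinant gives
$$(n_++n_-)\,c+(n_+-n_-)\,\beta p_1(x)=0.$$
So all coordinates are rational multiples of $\beta p_1(x)$, and $x$ is proportional to a real vector. As $F$ is positive on non-zero real vectors, the claim follows.

For $j=k-1,\dots,1$ in turn, choose a generic homogeneous element $\tilde g_j$ of degree $2j+2$ in $g_j+(g_0,\dots,g_{j-1})$. By the claim, $g_0,\dots,g_j$ do not all vanish on any component of positive dimension of the zero set of $F,\tilde g_{k-1},\dots,\tilde g_{j+1}$. So $\tilde g_j$ vanishes on no such component, and $F,\tilde g_{k-1},\dots,\tilde g_1$ is a regular sequence. The quotient by this sequence has a one dimensional socle, in degree
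$$(2m+1)+\sum_{j=1}^{k-1}(2j+1)\;=\;2m+k^2.$$
All members of the sequence have degree at least $4$, while $g_0$ has degree $2$. So $Q$ is a proper quotient of this complete intersection, and it vanishes in all degrees $\ge2m+k^2$. We conclude that $2km-2e<2m$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemTwins}]
By Lemma~\ref{LemGr}, it suffices to compare the minimal heights of non-zero elements of degree $2$. By Lemma~\ref{LemHt}, this minimum is at most $2q(q-1)$ in $\tC^{2q,q-1}$, and it exceeds $2q(q-1)$ in $\tC^{2q-1,q}$. This proves (i).

In $\tC^{6,1}$ the minimum is at most $6$. Setting the last coordinate equal to zero defines a morphism from the algebra with symbol $(3;5)$ in type $D_8$ to $\tC^{3,4}$. It is bijective in degree $2$, where both algebras have the basis $p_2,p_1^2$. So the minimum for the former algebra exceeds $8$. This proves (ii).
\end{proof}

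\end{document}
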